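\documentclass[conference]{IEEEtran}

\usepackage{times,amsfonts,amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\fF{{\mathbb F}}
\newcommand{\AND}{\mathrm{AND}}

\begin{document}

\title{Four Random Bits Suffice for Private Computation of AND}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much randomness $n$ nodes need in order to compute the AND
of their input bits so that no single node learns anything beyond its
own input and the result. The best published protocol uses five random
bits and requires a large number of nodes. We give a protocol which
uses four random bits for every $n\geq 6$. The same protocol computes
every function which has an oblivious read-once branching program of
width two. All but three of its nodes are relays, that is,
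deterministic nodes which send a single message. We also prove a
converse: in any protocol for AND with three random bits, a constant
fraction of the nodes are not relays. Hence, for large $n$, the
randomness complexity of AND is exactly four among protocols in which
all but $o(n)$ nodes are relays. For unrestricted protocols it lies
between two and four.
\end{abstract}

\section{Introduction}

Nodes which are connected by private links can compute any function of
their inputs while hiding the inputs from one another \cite{BGW,CCD}.
The hiding is done with random masks, and standard protocols draw fresh
masks for every operation. When nodes do not collude, however, a mask
only has to look fresh to the node which receives it. A few random bits
can then serve an arbitrarily large network. The least number of bits
for which this is possible is called the randomness complexity of the
function. For parity it is one. In this paper we consider the AND
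function, the basic nonlinear case, for which the exact value is an
open problem.

The randomness needed for private computation was related to the number
of rounds in \cite{KR98,GR02} and to the size of the colluding set in
\cite{KM97,GIS22}. In \cite{KOR99} it was shown that the Boolean
functions of bounded randomness complexity are exactly those which have
circuits of linear size. The exact value for AND was first investigated
in \cite{KOPRTV}, where eight bits were shown to be sufficient and, for
more than three nodes, one bit was shown to be insufficient. The upper
bound was lowered to six bits in \cite{CR22}. The work closest to ours
is that of Dittmer and Ostrovsky \cite{DO26}, who lowered it to five
bits for large $n$ (for $n\geq 120$ in the preprint version). They also
showed that two bits are enough for any function if sufficiently many
helper nodes without inputs are added to the network. In the three-node
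setting, a lower bound of three bits follows from \cite{ARNPP23}.

The present work considers the model without helpers, which is
described in Sec.~\ref{sec:model}. We show that four bits, all tossed
by one node, are sufficient for every $n\geq6$
(Theorem~\ref{thm:four} in Sec.~\ref{sec:four}). As in
\cite{KOPRTV,CR22}, a masked partial result is passed from node to node
and masks are reused at distant nodes, an idea which goes back to
\cite{KOR99}. Each step is a variant of Beaver's multiplication with
precomputed randomness \cite{Beaver91,Beaver95}. The new element is the
way the steps are joined: each node finishes one multiplication and
starts the next while seeing only four bits, and the line of nodes is
closed into a ring by letting one message also serve as a mask. In
Sec.~\ref{sec:relays} we show that three bits are not sufficient for
any protocol in which almost all nodes are relays
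(Theorem~\ref{thm:converse}). This determines the randomness complexity
for that class (Corollary~\ref{cor:exact}). We do not determine it for
unrestricted protocols.

\section{Private Computation with Few Random Bits}\label{sec:model}

There are $n\geq3$ nodes, and every two of them share a private link.
Node-$j$ holds an input $x_j$ from a finite alphabet $\mathcal X_j$.
Every node has to learn $f(x)$, where $x=(x_1,\ldots,x_n)$ and $f$
takes values in $\fF_2=\{0,1\}$. We write $\AND_n$ for the product of
$n$ input bits and $[a,b]$ for the set of integers from $a$ to $b$.

\begin{definition}\label{def:protocol}
A protocol runs in synchronous rounds. In each round a node may toss
fair coins and send messages of any length to other nodes. Its actions
are determined by its \emph{view}, which consists of its input, the
outcomes of its own tosses, and the messages it received in earlier
rounds, together with their rounds and senders. The protocol computes
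$f$ if, in every execution, every node outputs $f(x)$ as a function of
its final view. It uses $d$ random bits if at most $d$ coins are tossed
in total in every execution.
\end{definition}

\begin{definition}\label{def:private}
A protocol which computes $f$ is \emph{private} if, for every $j$ and
all inputs $x,x'$ with $x_j=x'_j$ and $f(x)=f(x')$, the final view of
node-$j$ has the same distribution under $x$ and under $x'$. The
\emph{randomness complexity} $\rho(f)$ is the least $d$ for which some
private protocol for $f$ uses $d$ random bits.
\end{definition}

\begin{definition}\label{def:relay}
Node-$j$ is a \emph{relay} if it never tosses a coin and there are a
fixed round $\tau(j)$ and a fixed node $\sigma(j)\neq j$ such that
node-$j$ sends nothing except in round $\tau(j)$ to node-$\sigma(j)$.
We denote by $\rho_k(f)$ the least number of random bits used by a
private protocol for $f$ in which at most $k$ nodes are not relays.
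\end{definition}

\emph{Remarks:} (i) Definition~\ref{def:private} is the usual notion of
perfect $1$-privacy against nodes which follow the protocol. (ii) A
relay may receive any number of messages from any nodes. Nodes which
are not relays are unrestricted; in particular, several of them may
toss coins adaptively. (iii) Clearly $\rho(f)=\rho_n(f)\leq\rho_k(f)$
for all $k\leq n$.

\section{A Protocol with Four Random Bits}\label{sec:four}

In this section, all arithmetic on bits is in $\fF_2$. We say that $f$
has \emph{width two} if there are bits $\alpha_j$ and $\beta_j$,
depending only on $x_j$, such that $f(x)=z_n$, where
\begin{equation}\label{eqn:state}
z_1=\beta_1,\qquad z_j=\alpha_jz_{j-1}+\beta_j,\quad j\in[2,n].
\end{equation}
Every map from $\fF_2$ to itself is affine. These are therefore exactly
the functions computed by branching programs of width two which read
$x_1,\ldots,x_n$ once, in this order. The choice $\beta_1=x_1$ and
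$(\alpha_j,\beta_j)=(x_j,0)$ for $j\geq2$ gives $\AND_n$. Other
examples are OR, parity, and the comparison of a binary number with a
constant.

\begin{theorem}\label{thm:four}
If $n\geq6$ and $f$ has width two, then
\[\rho(f)\leq\rho_3(f)\leq4.\]
The bound is achieved by a protocol in which only node-$1$ tosses coins
and $5n-4$ bits are communicated in total.
\end{theorem}

The construction can be outlined as follows. A node which holds the
masked state applies its own map and sends two bits to the next node.
The next node knows the old mask, and so it can reduce these two bits
to the new masked state. This fills the four bits that a node can
receive. The difficulty is that the two bits produced by node-$n$ also
have to be reduced, and no node has room for both of them. Only
node-$2$, which has nothing to reduce, has room for one. We resolve
this by sending one of the two bits to node-$2$ at the very beginning,
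where it replaces a mask. The replacement is wrong when $\alpha_n=0$,
but in that case $z_n$ does not depend on the earlier state.

The masks are supplied by the following lemma, which is proved in
Appendix~\ref{app:masks}.

\begin{lemma}\label{lem:masks}
For every $n\geq6$ there are linear forms $s_2,\ldots,s_n$ on $\fF_2^4$
such that, with $s_1:=s_n$, the following conditions hold.\\
(i) $s_{j-2},s_{j-1},s_j,s_{j+1}$ are linearly independent for every
$j\in[3,n-1]$.\\
(ii) $s_{n-1},s_n,s_2,s_3$ are linearly independent.\\
(iii) $s_2$ lies in the span of $s_{n-2},s_{n-1},s_n$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:four}]
Node-$1$ draws $R$ uniformly from $\fF_2^4$. We write $s_j$ for the bit
$s_j(R)$ and define
\begin{equation}\label{eqn:key}
k_j:=s_{j+1}+s_{j-1}s_j,\qquad j\in[2,n-1].
\end{equation}
The protocol has four steps.
\begin{enumerate}
\item Node-$1$ sends $s_{j-1}$ to node-$j$ for every $j\in[2,n]$. It
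also sends $u_2:=z_1+s_2$ to node-$2$, $k_j$ to node-$j$ for every
$j\in[3,n-1]$, and $k_2$ to node-$n$.
\item Node-$n$ sends $p_n:=\alpha_n+k_2$ to node-$2$, which sets
$\tilde k_2:=p_n+1$. For $j\in[3,n-1]$, let $\tilde k_j:=k_j$.
\item For $j=2,\ldots,n-1$ in turn, node-$j$ sends the pair
\[p_j:=\alpha_j+s_{j-1},\qquad q_j:=\alpha_ju_j+\beta_j+\tilde k_j\]
to node-$(j+1)$, which computes $u_{j+1}:=q_j+p_js_j$.
\item Node-$n$ sends $q_n:=\alpha_nu_n+\beta_n+s_{n-1}$ to node-$2$.
Node-$2$, which knows $s_1=s_n$, sends $v:=q_n+p_ns_n$ to node-$1$.
Node-$1$ announces the result $v+s_{n-1}+k_2s_n$ to all the other
nodes.
\end{enumerate}
Nodes $3,\ldots,n-1$ are relays. The four steps use $2(n-1)$, $1$,
$2(n-2)$ and $n+1$ bits of communication, which add up to $5n-4$.

{\em Correctness:} Let $e:=1+\alpha_n$, so that $\tilde k_2=k_2+e$.
Define $w_1:=z_1$, $w_2:=z_2+e$, and $w_j:=\alpha_jw_{j-1}+\beta_j$ for
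$j\in[3,n]$. These bits depend only on $x$. We claim that
\begin{equation}\label{eqn:invariant}
u_j=w_{j-1}+s_j,\qquad j\in[2,n].
\end{equation}
This holds for $j=2$. If it holds for some $j\leq n-1$, then
\begin{align*}
u_{j+1}&=\alpha_j(w_{j-1}+s_j)+\beta_j+\tilde k_j
        +(\alpha_j+s_{j-1})s_j\\
&=\alpha_jw_{j-1}+\beta_j+(\tilde k_j+k_j)+s_{j+1}\\
&=w_j+s_{j+1},
\end{align*}
where the second equality uses (\ref{eqn:key}). This proves
(\ref{eqn:invariant}). Consequently,
\begin{align}
v&=\alpha_n(w_{n-1}+s_n)+\beta_n+s_{n-1}+(\alpha_n+k_2)s_n\nonumber\\
&=w_n+s_{n-1}+k_2s_n,\label{eqn:last}
\end{align}
and the announced result is $w_n$. If $\alpha_n=1$, then $e=0$ and
$w_j=z_j$ for all $j$. If $\alpha_n=0$, then $w_n=\beta_n=z_n$. In both
cases the result is $f(x)$.

{\em Privacy:} Node-$1$ receives only $v$, which by (\ref{eqn:last}) is
a function of $R$ and $f(x)$. Every other node receives four bits in
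addition to the announcement of $f(x)$. We show that, for each fixed
$x$, these four bits determine $R$. They are then a bijective function
of $R$, and hence are uniformly distributed for every $x$.

Node-$2$ receives $s_n$ and the three bits
\begin{align*}
u_2&=s_2+z_1,\\
p_n&=s_3+s_ns_2+\alpha_n,\\
q_n&=s_{n-1}+\alpha_n(w_{n-1}+s_n)+\beta_n.
\end{align*}
Given $x$, they successively determine $s_2$, $s_3$ and $s_{n-1}$, and
hence $R$ by Lemma~\ref{lem:masks}(ii).

For $j\in[3,n]$, node-$j$ receives $s_{j-1}$ and the two bits
\begin{align*}
p_{j-1}&=s_{j-2}+\alpha_{j-1},\\
q_{j-1}&=s_j+(s_{j-2}+\alpha_{j-1})s_{j-1}+w_{j-1},
\end{align*}
where the last expression follows from (\ref{eqn:invariant}) and the
definition of $u_j$. Given $x$, these determine $s_{j-2},s_{j-1},s_j$.
If $j\leq n-1$, the fourth bit is $k_j$. It determines $s_{j+1}$, and
hence $R$ by Lemma~\ref{lem:masks}(i). If $j=n$, then $s_2$ is already
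determined, by Lemma~\ref{lem:masks}(iii). The fourth bit
$k_2=s_3+s_ns_2$ then determines $s_3$, and hence $R$ by
Lemma~\ref{lem:masks}(ii).
\end{IEEEproof}

\section{Limits of Computation with Relays}\label{sec:relays}

We now show that Theorem~\ref{thm:four} cannot be improved for AND
unless a constant fraction of the nodes do more than relay.

\begin{theorem}\label{thm:converse}
In any private protocol for $\AND_n$ which uses three random bits, more
than $n/7^{12}$ nodes are not relays.
\end{theorem}

We have not tried to optimize the constant. Combining
Theorems~\ref{thm:four} and~\ref{thm:converse} gives an exact value.

\begin{corollary}\label{cor:exact}
If $3\leq k\leq n/7^{12}$, then $\rho_k(\AND_n)=4$.
\end{corollary}

For the rest of this section, fix a private protocol for $\AND_n$ which
uses three random bits. Order the tosses in an execution by round, and
within a round by node. Let the $i$-th toss return the $i$-th bit of a
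\emph{tape} $r\in\{0,1\}^3$. The input and the tape determine the
execution, and a uniformly distributed tape gives the correct
distribution on executions. We regard the absence of a message as one
of its possible values.

\subsection{Relays form a forest of bounded degree}

\begin{lemma}\label{lem:forest}
(i) If both $j$ and $\sigma(j)$ are relays, then
$\tau(j)<\tau(\sigma(j))$.\\
(ii) For every node $v$, at most seven relays $j$ have $\sigma(j)=v$.
\end{lemma}
\begin{IEEEproof}
(i) Otherwise node-$\sigma(j)$ sends nothing after it hears from
node-$j$. The view of any third node then does not depend on $x_j$,
which contradicts correctness when all the other inputs are $1$.

(ii) List these relays as $j_1,\ldots,j_m$ with
$\tau(j_1)\leq\cdots\leq\tau(j_m)$, and let $Y_h$ be the message of
$j_h$. All inputs with $x_v=0$ have output $0$. By privacy for $v$, the
support $\mathcal Y_h$ of $(Y_1,\ldots,Y_h)$ is the same for all of
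them. We show that $|\mathcal Y_h|>|\mathcal Y_{h-1}|$, where
$|\mathcal Y_0|=1$. Since $|\mathcal Y_m|\leq8$, this gives $m\leq7$.

Let $x$ be the input whose only zero is at $j_h$. Fix any tape, and let
$\omega$ be the list of messages which $j_h$ receives before round
$\tau(j_h)$. This list does not depend on $x_{j_h}$. On receiving
$\omega$, node-$j_h$ must send different messages for its two inputs,
because otherwise $v$ could not distinguish $x$ from the all-ones
input. Let $x'$ be the input whose only zeros are at $j_h$ and $v$. By
privacy for $j_h$, the list $\omega$ also occurs under $x'$ on some
tape. On that tape, changing $x'_{j_h}$ to $1$ changes $Y_h$. It does
not change $Y_1,\ldots,Y_{h-1}$, which are sent no later than $Y_h$.
Thus some element of $\mathcal Y_{h-1}$ has two extensions in
$\mathcal Y_h$.
\end{IEEEproof}

\subsection{Three random bits cannot support a long chain}

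A \emph{chain} is a sequence of relays $j_1,\ldots,j_m$ such that
$\sigma(j_h)=j_{h+1}$ for all $h\in[1,m-1]$. The protocol of
Theorem~\ref{thm:four} contains a chain of $n-3$ relays. With one bit
less, the length of a chain is bounded independently of $n$.

\begin{lemma}\label{lem:chain}
A private protocol for $\AND_n$ which uses three random bits has no
chain of twelve relays.
\end{lemma}

The proof is given in Appendix~\ref{app:chain}. It rests on the
following observation. Whatever a relay receives when some earlier
input is $0$, it also receives, on another tape, when all earlier
inputs are $1$. It therefore has to pass on its own input even when the
result is already decided. The number of messages which are possible on
a given tape grows as a consequence, and eight tapes leave too little
room for information from outside the chain to undo the growth.
Reinterpreting one view under several inputs is also the basis of the
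lower bounds for noninteractive protocols in \cite{HW26,BCPP26}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
By Lemmas~\ref{lem:forest}(i) and~\ref{lem:chain}, if we start at a
relay and apply $\sigma$ repeatedly, we reach a node which is not a
relay in at most eleven steps. By Lemma~\ref{lem:forest}(ii), each such
node is reached from at most $7+7^2+\cdots+7^{11}$ relays. If $k$ nodes
are not relays, then $n\leq k(1+7+\cdots+7^{11})<7^{12}k$.
\end{IEEEproof}

\section{Concluding Remarks}

We showed that AND, and every other function of width two, can be
computed privately with four random bits whenever there are at least
six nodes. We also showed that four bits are necessary for AND when all
but a small fraction of the nodes are relays. For unrestricted
protocols, Theorem~\ref{thm:four} and the lower bound of \cite{KOPRTV}
give $2\leq\rho(\AND_n)\leq4$ for $n\geq6$, and the exact value remains
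open. By Theorem~\ref{thm:converse}, any further improvement of the
upper bound needs a linear number of nodes which are not relays.

\appendices

\section{Proof of Lemma~\ref{lem:masks}}\label{app:masks}

Let $a,b,c,d$ be the four coordinate forms on $\fF_2^4$. For
$n\in[6,9]$, choose the masks as follows.
\[
\begin{array}{c|l}
n & s_2,\ldots,s_n\\ \hline
6 & a,\ b,\ c,\ d,\ a+c+d\\
7 & a,\ b,\ c,\ d,\ a+b+c,\ b+c+d\\
8 & a,\ b,\ c,\ d,\ a,\ b+c,\ c+d\\
9 & a,\ b,\ c,\ d,\ a+b,\ a,\ c,\ d
\end{array}
\]
Read each row cyclically. Conditions (i) and (ii) say that every four
consecutive entries form a basis, with the exception of
$s_{n-2},s_{n-1},s_n,s_2$. Condition (iii) says that the last three
entries span $a$. Both statements can be read off from the table.

To pass from $n$ to $n+4$, insert $a,b,c,d$ at the front of the row.
The row still begins with $a,b,c,d$ and has the same last three
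entries. The four new groups of consecutive entries are the cyclic
shifts of $a,b,c,d$, and all the other groups are unchanged. Hence
(i)--(iii) continue to hold.

\section{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

Suppose that $j_1,\ldots,j_{12}$ is a chain. By
Lemma~\ref{lem:forest}(i), its members are distinct and speak in
increasing rounds. Fix all inputs outside the chain to be $1$.

{\em Stages:} For $h\in[1,11]$, the \emph{observation at stage $h$} is
the list $V_h$ of all messages which $j_{h+1}$ receives before round
$\tau(j_{h+1})$. Write $V_h=(M_h,C_h)$, where $M_h$, the \emph{message
at stage $h$}, comes from $j_h$, and $C_h$ comes from outside the
chain. No node outside the chain has heard from the chain by that time,
and relays toss no coins. Therefore $C_h$ depends only on the tape $r$.
The message $M_h$ depends only on $r$ and on the inputs $y\in\{0,1\}^h$
of $j_1,\ldots,j_h$. We use two properties.

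\noindent (P1) The distribution of $V_h(y,r)$ for uniform $r$ does not
depend on $y$. This follows from privacy for $j_{h+1}$ when its own
input is $0$.

\noindent (P2) If $y\neq1^h$, then $M_h(y,r)\neq M_h(1^h,r)$ for every
$r$. Otherwise, with all remaining inputs equal to $1$, every node other
than $j_1,\ldots,j_h$ would have the same final view in two executions
with different outputs.

The \emph{weight} of an observation or a message is the number of tapes
on which it occurs for a given $y$. By (P1), it does not depend on $y$.
We consider only values of positive weight, and the weight of a set is
the sum of the weights of its members. The level sets of $C_h$
partition the eight tapes into the \emph{cells} of stage $h$. Each
observation occurs in exactly one cell. By (P1), the number of tapes in
a given cell which produce a given message does not depend on $y$.

For a tape $r$, define
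\begin{align*}
\ell_h(r)&:=V_h(1^h,r),\\
\mathcal D_h(r)&:=\{V_h(y,r)~|~y\neq1^h\},\\
\mathcal S_h(r)&:=\mathcal D_h(r)\cup\{\ell_h(r)\},
\end{align*}
and let $W_h(r)$ be the weight of $\mathcal S_h(r)$. By (P2),
$\ell_h(r)\notin\mathcal D_h(r)$. By (P1), every observation at stage
$h$ equals $\ell_h(r')$ for some tape $r'$.

For $h\leq10$, let $g_0$ and $g_1$ be the maps from observations at
stage $h$ to messages at stage $h+1$ which $j_{h+1}$ applies on inputs
$0$ and $1$. We suppress their dependence on $h$. The image of a set
under either map has at least the weight of that set. Property (P2) at
stage $h+1$ reads
\begin{equation}\label{eqn:separate}
g_1(\ell_h(r))\notin g_0(\mathcal S_h(r))\cup g_1(\mathcal D_h(r)).
\end{equation}
We call the members of the set on the right the \emph{rejecting
messages} on $r$. Their number is $|\mathcal S_{h+1}(r)|-1$. Since every
observation is of the form $\ell_h(r')$, (\ref{eqn:separate}) also
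gives
\begin{equation}\label{eqn:differ}
g_0(u)\neq g_1(u)\quad\mbox{for every observation }u.
\end{equation}

{\em Three types of stages:} Applying (\ref{eqn:differ}) to a member of
$\mathcal D_{h-1}(r)$ gives two rejecting messages at stage $h$.
Therefore
\begin{equation}\label{eqn:three}
|\mathcal S_h(r)|\geq3\quad\mbox{for all }r\mbox{ and all }h\geq2.
\end{equation}
For $h\geq2$, every cell thus has at least three observations and at
least three tapes. The cell sizes are then $8$, or $5$ and $3$, or $4$
and $4$. Call a cell \emph{saturated} if, for each of its tapes $r$,
$\mathcal S_h(r)$ contains all observations of the cell. By
(\ref{eqn:three}), a cell with exactly three observations is saturated.
Every stage $h\geq2$ is therefore of one of the following types.

\noindent {\em Type A:} There is a single cell.

\noindent {\em Type B:} There is a saturated cell of size $3$ or $4$.

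\noindent {\em Type C:} There are two cells of size $4$. Each has four
observations, and neither is saturated.

The next four facts restrict the passage from stage $h$ to stage $h+1$.
In all of them, $h\in[2,10]$.

\begin{fact}\label{fact:growth}
For every $r$, $W_h(r)\leq7$. If stage $h+1$ is of type A, then
$W_{h+1}(r)\geq W_h(r)+1$.
\end{fact}
\begin{IEEEproof}
The set $g_0(\mathcal S_h(r))$ has weight at least $W_h(r)$, and by
(\ref{eqn:separate}) it does not contain $g_1(\ell_h(r))$. Hence the
messages at stage $h+1$ which are possible on $r$ have total weight at
least $W_h(r)+1$. This total is at most $8$, and it equals $W_{h+1}(r)$
if $C_{h+1}$ is constant.
\end{IEEEproof}

\begin{fact}\label{fact:A}
If stage $h$ is of type A, then stage $h+1$ is of type A or has a
saturated cell of size $4$.
\end{fact}
\begin{IEEEproof}
Since $C_h$ is constant, we identify observations and messages at stage
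$h$. Let $g'_0,g'_1$ be the maps from stage $h-1$ to stage $h$. Fix a
tape $r$, choose $u\in\mathcal D_{h-1}(r)$, and let $r'$ be a tape with
$\ell_{h-1}(r')=u$. Put $u_0:=g'_0(u)$ and $u_1:=g'_1(u)$. Both belong
to $\mathcal D_h(r)$. Moreover, $u_1=\ell_h(r')$ and
$u_0\in\mathcal D_h(r')$. By (\ref{eqn:separate}) for $r'$ and by
(\ref{eqn:differ}), the messages $g_1(u_1)$, $g_0(u_0)$ and $g_1(u_0)$
are distinct. All three are rejecting on $r$. Thus
$|\mathcal S_{h+1}(r)|\geq4$ for every $r$. If stage $h+1$ has two
cells, both must have size $4$ and be saturated.
\end{IEEEproof}

\begin{fact}\label{fact:B}
If stage $h$ is of type B, then stage $h+1$ is of type A. If stage $h$
has a saturated cell of size $4$, then in addition $W_{h+1}(r)=8$ for
some $r$.
\end{fact}
\begin{IEEEproof}
Let $\mathcal K$ be a saturated cell of size $3$ or $4$, and let
$\mathcal U$ be its set of observations. By (\ref{eqn:separate}), $g_1$
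is injective on $\mathcal U$, and the sets
$\mathcal G_0:=g_0(\mathcal U)$ and $\mathcal G_1:=g_1(\mathcal U)$ are
disjoint. Every message in $\mathcal G_0\cup\mathcal G_1$ is possible on
every tape in $\mathcal K$. The tapes in $\mathcal K$ all produce
messages in $\mathcal G_0$ when $j_{h+1}$ has input $0$, and all produce
messages in $\mathcal G_1$ when it has input $1$. By (P1), a cell of
stage $h+1$ which contains $\mathcal K$ therefore has size at least
$2|\mathcal K|$.

Let $|\mathcal K|=4$. Both $\mathcal G_0$ and $\mathcal G_1$ have weight
at least $4$, and hence exactly $4$. Since
$|\mathcal G_1|=|\mathcal U|\geq3$, some message in $\mathcal G_1$ has
weight $1$. This message occurs in only one cell of stage $h+1$, and
that cell must contain $\mathcal K$. The cell thus has size $8$, and
$W_{h+1}(r)=8$ for every $r\in\mathcal K$.

Let $|\mathcal K|=3$, so that $|\mathcal G_1|=3$, and suppose that stage
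$h+1$ has two cells. Each has size at most $5$, so neither contains
$\mathcal K$, and both meet it. Every message in
$\mathcal G_0\cup\mathcal G_1$ then occurs in both cells. There are at
least four such messages. Hence both cells have size $4$, there are
exactly four such messages, and each has weight $2$. So $\mathcal G_0$
is a single message of weight $2$, whereas its weight is at least
$|\mathcal K|=3$. This is a contradiction.
\end{IEEEproof}

\begin{fact}\label{fact:C}
Stages $h$ and $h+1$ are not both of type C.
\end{fact}
\begin{IEEEproof}
Suppose that they are. Then every message at stage $h+1$ has weight at
most $2$, and some tape $r$ has $|\mathcal S_{h+1}(r)|=3$. Put
$\ell:=\ell_h(r)$. There are exactly two rejecting messages on $r$,
namely $\mu:=g_0(\ell)$ and one other, $\nu$. By (\ref{eqn:three}),
$\mathcal D_h(r)$ has two distinct members $u$ and $u'$. By
(\ref{eqn:differ}),
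\[\{g_0(u),g_1(u)\}=\{g_0(u'),g_1(u')\}=\{\mu,\nu\}.\]
Since $\mu$ has weight at most $2$, $g_0$ cannot map all of $\ell,u,u'$
to $\mu$. After exchanging $u$ and $u'$ if necessary, we have
$g_1(u)=\mu$.

Let $r'$ be a tape with $\ell_h(r')=u$. It lies in the same cell of
stage $h$ as $r$. Since $g_1(u)=g_0(\ell)$ and
$g_1(u)\in\{g_0(u'),g_1(u')\}$, (\ref{eqn:separate}) for $r'$ shows that
$\mathcal S_h(r')$ contains neither $\ell$ nor $u'$. The cell has only
four observations, so $|\mathcal S_h(r')|\leq2$. This contradicts
(\ref{eqn:three}).
\end{IEEEproof}

{\em Combining the facts:} By Fact~\ref{fact:C}, stage $2$ or stage $3$
is of type A or B. By Fact~\ref{fact:B}, some stage $h_0\in[2,4]$ is
then of type A. Let $h_1$ be the largest index such that all the stages
in $[h_0,h_1]$ are of type A. By (\ref{eqn:three}), $W_{h_0}(r)\geq3$.
If $h_1\geq h_0+5$, the second part of Fact~\ref{fact:growth} would give
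$W_{h_0+5}(r)\geq8$ with $h_0+5\leq9$, contrary to the first part. Hence
$h_1\leq8$. Stage $h_1+1$ is not of type A, so by Fact~\ref{fact:A} it
has a saturated cell of size $4$. By Fact~\ref{fact:B},
$W_{h_1+2}(r)=8$ for some $r$. Since $h_1+2\leq10$, this contradicts
Fact~\ref{fact:growth} and completes the proof.

\end{document}
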